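\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\rk{\operatorname{rk}}
\newcommand\irk{\operatorname{irk}}
\newcommand\ev{\operatorname{ev}}
\newcommand\cG{\mathcal G}
\newcommand\cD{\mathcal D}
\newcommand\m{\mathfrak m}
\newtheorem{introth}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{introdef}{Definition}
\numberwithin{equation}{section}

\title{On mod $p$ homology growth in $p$-adic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that L\"uck approximation in characteristic $p$ holds for a free group along the congruence tower of almost every representation into the first congruence subgroup of $\GL_d(\Z_p)$, $d\geq2$. We obtain related results for subgroups of right-angled Coxeter groups and for Galois groups with restricted ramification.

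The main tool is a finiteness theorem: in a one-parameter $p$-adic family of representations, the growth rate of mod $p$ homology jumps at only finitely many parameters. This is a non-commutative counterpart of results of Baba\u{\i}cev and Monsky on $\mu$-invariants. Approximation for \emph{every} faithful representation is not proved.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite connected CW-complex with fundamental group $\Gamma$, and let $p$ be a prime. A representation $\rho\colon\Gamma\to\GL_d(\Z_p)$ determines subgroups
\[
\Gamma_n=\ker\bigl(\Gamma\to\GL_d(\Z/p^n\Z)\bigr)
\]
and a tower of finite covers $X_n\to X$. If $\rho$ is faithful, the normalized rational Betti numbers of $X_n$ converge to the $\ell^2$-Betti numbers of $X$, by L\"uck's theorem \cite{Lu}. In particular, their limits do not depend on $\rho$.

The corresponding limits in characteristic $p$,
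\[
\beta_j(X,\rho)=\lim_{n\to\infty}\frac{\dim_{\F_p}H_j(X_n,\F_p)}{[\Gamma:\Gamma_n]},
\]
also exist. Following Harris \cite{Ha}, Calegari--Emerton \cite{CE11} and Bergeron--Linnell--L\"uck--Sauer \cite{BLLS} expressed them as ranks over an Iwasawa algebra. This description does not say how they depend on $\rho$. For instance, the vanishing of $\beta_1$ for congruence towers of hyperbolic $3$-manifolds is one of the predictions of Calegari and Emerton \cite{CE11,CE12}.

The algebraic form of the problem concerns a matrix $A$ over $\F_p[\Gamma]$. For a finite quotient $Q$ of $\Gamma$, let $\rk_Q(A)$ be the rank of $A$ in the regular representation $\F_p[Q]$, divided by $|Q|$. Put
\[
\rk_\rho(A)=\lim_{n\to\infty}\rk_{\Gamma/\Gamma_n}(A).
\]
The L\"uck approximation problem in characteristic $p$, for $p$-adic analytic towers, asks whether this number is the same for all faithful $\rho$; see \cite{BLLS,JZ19}. If $\Gamma$ is free, the expected value is the \textbf{inner rank} $\irk(A)$. This is the least $r$ such that $A$ is the product of a matrix with $r$ columns and a matrix with $r$ rows.

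We solve this problem for almost all representations of a free group into a first congruence subgroup. This falls short of a full solution: we do not show that the exceptional set contains no faithful representation, and we say nothing about rigid representations.

\subsection{Main results}

Put $q=p$ if $p$ is odd and $q=4$ if $p=2$, and let
\[
K=1+qM_d(\Z_p).
\]
Let $F$ be the free group on $s_1,\dots,s_\ell$.

\begin{introth}\label{T1}
Let $d\geq2$, and let $H$ be $K$ or $K\cap\SL_d(\Z_p)$. For Haar almost every homomorphism $\rho\colon F\to H$, we have
\[
\rk_\rho(A)=\irk(A)\qquad\text{for every matrix $A$ over }\F_p[F].
\]
\end{introth}

For such $\rho$, the elements $\rho(s_i)$ generate a copy of Cohn's free skew field inside the skew field of fractions of $\F_p[[H]]$. Indeed, a division ring generated by the image of a ring is determined by its rank function \cite[Chapter 7]{Co}.

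Theorem \ref{T1} follows from a sharper statement, in which the initial representation is arbitrary.

\begin{introth}\label{T2}
Suppose that $g_1,\dots,g_\ell\in K$ freely generate a free group. For $t\in\Z_p$, define $\rho_t(s_i)=g_i^{\,t}$. Then, for every matrix $A$ over $\F_p[F]$,
\[
\rk_{\rho_t}(A)=\irk(A)\qquad\text{for all but finitely many }t\in\Z_p.
\]
\end{introth}

Approximation in characteristic $p$ is known for amenable groups, by Linnell, L\"uck and Schick \cite{LLS}. Together with a theorem of Jaikin-Zapirain \cite{JZ21}, it gives chains in $F$ along which the ranks converge to the inner rank: take sufficiently large finite quotients of free nilpotent groups of increasing class. These chains do not come from a single $p$-adic analytic group. In another direction, Avramidi, Okun and Schreve \cite{AOS} compute the mod $p$ homology growth of right-angled Artin groups along all residual chains. Their result concerns the particular matrices coming from a classifying space. To our knowledge, Theorem \ref{T1} gives the first $p$-adic analytic towers of a non-abelian free group along which approximation holds for all matrices.

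\subsection{The method and further results}

Let $v$ be the $p$-adic valuation, with $v(p)=1$. For $\delta>0$, set
\[
I_\delta=\Bigl\{\sum_{j\geq0}c_jt^j:\ c_j\in q\Z_p,\ v(c_j)\geq\delta j\Bigr\},
\qquad \cG_\delta=1+M_d(I_\delta).
\]
The set $I_\delta$ is a closed non-unital subring of $\Z_p[[t]]$, for the topology of coefficientwise convergence. Thus $\cG_\delta$ is a closed subgroup of the pro-$p$ group $1+pM_d(\Z_p[[t]])$. Evaluation at any $t\in\Z_p$ is a continuous homomorphism $\ev_t\colon\cG_\delta\to K$.

\begin{introdef}
A \textbf{family} of representations of $\Gamma$ is a homomorphism $\rho\colon\Gamma\to\cG_\delta$, for some $\delta>0$. Its \textbf{members} are the representations $\rho_t=\ev_t\circ\rho$.
\end{introdef}

Our central result allows coefficients in the completed group algebra. The rank $\rk_G$ over a pro-$p$ group $G$ is the supremum of the ranks over its finite quotients; see Section \ref{S2}.

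\begin{introth}\label{T3}
Let $A$ be a matrix over $\F_p[[\cG_\delta]]$. The function $t\mapsto\rk_K(\ev_tA)$ takes its maximal value outside a finite subset of $\Z_p$.

In particular, for any family of representations of $\pi_1(X)$, the function $t\mapsto\beta_j(X,\rho_t)$ takes its minimal value outside a finite set.
\end{introth}

For abelian towers, this phenomenon goes back to the work of Greenberg, Baba\u{\i}cev and Monsky on the $\Z_p$-extensions of a number field \cite{Gr,Ba,Mo}. There the members are quotients of one group $\Z_p^e$, and one can use commutative algebra. In our setting, the closure of the whole family need not be $p$-adic analytic.

Semicontinuity only shows that the exceptional set is closed. To prove that it is discrete, we truncate the family to order $k$ at a parameter $t_0$. This gives a representation into a \emph{jet group} of dimension $kd^2$. For large $k$, the jet group dominates any prescribed finite quotient of any member, so its rank is at least the maximal rank in the family. On the other hand, evaluating at $t_0+p^N$ places the $k$ layers of the jet group at widely separated depths in the single group $K$. We show that leading terms then cannot cancel. This is a version of Kronecker's substitution $X_j\mapsto X^{p^{jN}}$. In the commutative case, separation of $p$-adic exponents is also the mechanism behind Sinnott's independence lemma \cite{Si}.

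The maximal rank can be identified when one member is trivial. For a residually torsion-free nilpotent group $\Gamma$, let $\cD_\Gamma$ be the universal division ring of fractions of $\F_p[\Gamma]$; see Theorem \ref{JZ}. Write $\rk_{\cD_\Gamma}$ for the rank over it, and put
\[
b_j^{(2)}(X,\F_p)=\dim_{\cD_\Gamma}H_j(X,\cD_\Gamma).
\]

\begin{introth}\label{T4}
Let $\Gamma$ be finitely generated, and let $\rho\colon\Gamma\to\cG_\delta$ be an injective family with $\rho_0$ trivial. Then $\Gamma$ is residually torsion-free nilpotent, and for every matrix $A$ over $\F_p[\Gamma]$,
\[
\rk_{\rho_t}(A)=\rk_{\cD_\Gamma}(A)\qquad\text{for all but finitely many }t\in\Z_p.
\]
If $\Gamma=\pi_1(X)$, then $\beta_j(X,\rho_t)=b_j^{(2)}(X,\F_p)$ for all $j$ and all but finitely many $t$.
\end{introth}

Section \ref{S6} applies these results to reflection representations of right-angled Coxeter groups, and to generator growth in pro-$p$ groups.

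\subsection{Open questions}

Exceptional parameters do occur: in Theorem \ref{T2}, the parameter $t=0$ is exceptional for $A=s_1-1$. We know no example in which the exceptional member is faithful.

\begin{question}
Can a faithful member be exceptional in Theorem \ref{T4}?
\end{question}

A negative answer, applied at $t=1$ in Theorem \ref{T2}, would give approximation for every faithful representation $F\to K$.

\begin{question}
Does Theorem \ref{T1} hold with $H=\GL_d(\Z_p)$?
\end{question}

Our families have constant reduction modulo $p$, so they cannot join a general representation in $\GL_d(\Z_p)$ to the trivial one.

\section{Ranks and Iwasawa algebras}\label{S2}

The facts in this section are known; see \cite{Ha,BLLS}. We include proofs because we need an estimate at finite level.

\begin{lemma}\label{mono}
Let $\pi\colon Q\to Q'$ be a homomorphism of finite groups whose kernel $P$ is a $p$-group. For every matrix $A$ over $\F_p[Q]$, we have $\rk_Q(A)\geq\rk_{Q'}(\pi A)$, with equality if $\pi$ is injective.
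\end{lemma}

\begin{proof}
If $\pi$ is injective, then $\F_p[Q']$ is a free $\F_p[Q]$-module, which gives equality. We may therefore assume that $Q'=Q/P$. All composition factors of $\F_p[P]$ are trivial. Inducing a composition series to $Q$ gives a filtration of $\F_p[Q]$ with $|P|$ successive quotients, each isomorphic to $\F_p[Q/P]$. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks.
\end{proof}

For a pro-$p$ group $G$ and a matrix $A$ over $\F_p[[G]]$, define
\[
\rk_G(A)=\sup_U\rk_{G/U}(A)=\lim_U\rk_{G/U}(A),
\]
where $U$ runs over the open normal subgroups. By Lemma \ref{mono}, every continuous homomorphism $\pi\colon G\to G'$ of pro-$p$ groups satisfies
\begin{equation}\label{functor}
\rk_G(A)\geq\rk_{G'}(\pi A),\quad\text{with equality if $\pi$ is injective.}
\end{equation}
For $\rho\colon\Gamma\to K$, we have $\rk_\rho(A)=\rk_K(\rho A)$.

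We use the following facts about uniform groups \cite[Chapters 4, 7 and 9]{DDMS}. Let $G$ be uniform of dimension $e$, with minimal topological generating set $g_1,\dots,g_e$, and put $b_i=g_i-1$. Every element of $\F_p[[G]]$ has a unique convergent expansion
\[
\sum_{\alpha\in\mathbb N^e}c_\alpha b^\alpha,
\qquad b^\alpha=b_1^{\alpha_1}\cdots b_e^{\alpha_e},\quad c_\alpha\in\F_p.
\]
The graded ring for the powers of the augmentation ideal is the polynomial ring $\F_p[X_1,\dots,X_e]$, where $X_i$ is the class of $b_i$. The ring $\F_p[[G]]$ is a Noetherian domain, so it has an Ore division ring of fractions $D(G)$.

If $\mathcal A$ is an associative $\Z_p$-algebra which is free of finite rank, then $G=1+q\mathcal A$ is uniform. The exponentials of a basis of $q\mathcal A$ form a minimal generating set, and $G^{p^n}=1+qp^n\mathcal A$.

Let $Q=G/G^{p^n}$, and let $\m$ be the augmentation ideal of $\F_p[Q]$. Then
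\begin{equation}\label{graded}
\operatorname{gr}_{\m}\F_p[Q]=\F_p[X_1,\dots,X_e]/(X_1^{p^n},\dots,X_e^{p^n}).
\end{equation}
Indeed, $b_i^{p^n}=g_i^{p^n}-1$ vanishes in $\F_p[Q]$. The right-hand side therefore surjects onto the left-hand side, and both have dimension $p^{ne}$.

\begin{lemma}\label{order}
If $f\in\m^w\setminus\m^{w+1}$, then $\rk_Q(f)\geq1-w/p^n$.
\end{lemma}

\begin{proof}
Let $\bar f$ be the class of $f$ in degree $w$ of \eqref{graded}, and let $X^\alpha$ be its lexicographically largest monomial. If $\gamma_i<p^n-\alpha_i$ for all $i$, then the largest monomial of $\bar fX^\gamma$ is $X^{\alpha+\gamma}$. These products are therefore linearly independent. The rank of a filtered linear map is at least that of its associated graded map. Hence
\[
\rk_Q(f)\geq\prod_i\Bigl(1-\frac{\alpha_i}{p^n}\Bigr)\geq1-\frac{w}{p^n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{ore}
Let $G$ be uniform, and let $A$ be a matrix over $\F_p[[G]]$ of rank $r$ over $D(G)$. Then $\rk_G(A)=r$. If $r>0$, there are matrices $B,C$ over $\F_p[[G]]$ and a non-zero $f\in\F_p[[G]]$ such that
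\[
BAC=f\,\mathrm{Id}_r.
\]
\end{lemma}

\begin{proof}
Assume $r>0$, and choose $B',C'$ over $D(G)$ with $B'AC'=\mathrm{Id}_r$. By the Ore conditions, there are non-zero $b,c\in\F_p[[G]]$ such that $B=bB'$ and $C=C'c$ have entries in $\F_p[[G]]$. Take $f=bc$.

The leading form of a fixed non-zero element of $\F_p[[G]]$ survives in \eqref{graded} for all large $n$. By Lemma \ref{order}, every such element has $\rk_G$ equal to $1$. Thus $\rk_G(A)\geq\rk_G(BAC)=r$.

Conversely, $A$ factors through $D(G)^r$. Clearing denominators gives non-zero scalars $u,u'$ such that $uAu'$ factors through $\F_p[[G]]^r$. Since $u$ and $u'$ have rank $1$, Sylvester's rank inequality gives $\rk_G(A)=\rk_G(uAu')\leq r$.
\end{proof}

In particular, ranks over uniform groups are integers.

\section{Specializing jets}

For $k\geq1$, consider the uniform group
\[
J_k=1+qM_d\bigl(\Z_p[x]/(x^k)\bigr).
\]
Let $\tau\in\Z_p$ have valuation $N$, with $1\leq N<\infty$. Substituting $\tau$ for $x$ is a ring homomorphism $\Z_p[x]/(x^k)\to\Z/p^{kN}\Z$. It gives a continuous group homomorphism
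\[
e_\tau\colon J_k\longrightarrow Q_N:=K/K^{p^{kN}},\qquad 1+qy\longmapsto1+qy(\tau).
\]
The kernels of these maps do not in general form a basis of neighborhoods of the identity, so the next statement does not follow from the definition of $\rk_{J_k}$.

\begin{proposition}[Specialization of jets]\label{jets}
Let $A$ be a matrix over $\F_p[[J_k]]$. There is an integer $M\geq0$ such that, whenever $v(\tau)=N\geq1$ and $p^N>M$,
\[
\rk_{Q_N}(e_\tau A)\geq\Bigl(1-\frac M{p^N}\Bigr)\rk_{J_k}(A).
\]
\end{proposition}

\begin{proof}
Put $r=\rk_{J_k}(A)$. We may assume $r>0$. Write $BAC=f\,\mathrm{Id}_r$ as in Lemma \ref{ore}. Since $\rk_{Q_N}(e_\tau A)\geq r\,\rk_{Q_N}(e_\tau f)$, it suffices to treat the non-zero element $f$.

\smallskip
\emph{Step 1. Images of monomials.}
Let $E_a$, for $1\leq a\leq d^2$, be the matrix units. We use the generators
\[
g_a=\exp(qE_a)\ \text{ of }K,\qquad
g_{a,j}=\exp(qx^jE_a)\ \text{ of }J_k\quad(0\leq j<k),
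\]
in any fixed order. Put $b_a=g_a-1$ and $b_{a,j}=g_{a,j}-1$. Let $\m$ be the augmentation ideal of $\F_p[Q_N]$, and write $\tau=p^Nu$ with $u$ a unit.

We have $e_\tau(g_{a,j})=g_a^{\tau^j}$. In characteristic $p$, this gives
\[
e_\tau(b_{a,j})=\bigl(1+b_a^{p^{jN}}\bigr)^{u^j}-1
\equiv u^j\,b_a^{p^{jN}}\pmod{\m^{p^{jN}+1}}.
\]
For a multi-index $\alpha=(\alpha_{a,j})$, set
\[
m_j(\alpha)=\sum_a\alpha_{a,j},\qquad w(\alpha)=\sum_jm_j(\alpha)p^{jN}.
\]
Then $e_\tau(b^\alpha)\in\m^{w(\alpha)}$. Its class in degree $w(\alpha)$ of the commutative ring \eqref{graded} is an element of $\F_p^\times$ times
\begin{equation}\label{digits}
\prod_aX_a^{\sum_j\alpha_{a,j}p^{jN}}.
\end{equation}

\smallskip
\emph{Step 2. The lowest terms.}
Expand $f=\sum c_\alpha b^\alpha$. Among the tuples
\[
\bigl(m_{k-1}(\alpha),\dots,m_0(\alpha)\bigr),\qquad c_\alpha\neq0,
\]
let $(m_{k-1},\dots,m_0)$ be the lexicographically smallest. It exists because $\mathbb N^k$ is well ordered, and it does not depend on $\tau$. Put
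\[
M=\sum_jm_j,\qquad w=\sum_jm_jp^{jN}\leq Mp^{(k-1)N}.
\]
Assume $p^N>M$. Suppose that $c_\alpha\neq0$ and that the tuple of $\alpha$ is not the smallest one. If $j$ is the largest index at which the two tuples differ, then $m_j(\alpha)>m_j$. Therefore
\[
w(\alpha)-w\geq p^{jN}-\sum_{i<j}m_ip^{iN}>0.
\]
All these terms map into $\m^{w+1}$, and by continuity so does their sum.

\smallskip
\emph{Step 3. Absence of cancellation.}
For each remaining $\alpha$, we have $\alpha_{a,j}\leq M<p^N$. Thus the $\alpha_{a,j}$ are the digits, in base $p^N$, of the exponents in \eqref{digits}. These exponents are smaller than $p^{kN}$, and they determine $\alpha$. The corresponding monomials are therefore non-zero and pairwise distinct in \eqref{graded}.

It follows that $e_\tau f\in\m^w\setminus\m^{w+1}$. Lemma \ref{order}, with $n=kN$, gives
\[
\rk_{Q_N}(e_\tau f)\geq1-\frac{w}{p^{kN}}\geq1-\frac M{p^N}.\qedhere
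\]
\end{proof}

\section{Ranks in a family (Proof of Theorem \ref{T3})}

Fix $t_0\in\Z_p$. For a series in $I_\delta$, write
\[
\sum_jc_j(t_0+x)^j=\sum_ic_i'x^i,\qquad
c_i'=\sum_{j\geq i}\binom ji c_jt_0^{j-i}.
\]
The new coefficients depend continuously on the series and satisfy
\begin{equation}\label{decay}
c_i'\in q\Z_p,\qquad v(c_i')\geq\delta i.
\end{equation}
Truncation modulo $x^k$ thus defines a continuous homomorphism
\[
\pi_{k,t_0}\colon\cG_\delta\longrightarrow J_k.
\]
For a matrix $A$ over $\F_p[[\cG_\delta]]$, put
\[
r(t)=\rk_K(\ev_tA),\qquad r_k(t_0)=\rk_{J_k}(\pi_{k,t_0}A).
\]
These are integers bounded by the size of $A$. Let $r_{\max}=\max_{t\in\Z_p}r(t)$.

\begin{proposition}\label{compare}
For every $t_0\in\Z_p$, the following hold.
\begin{enumerate}
\item For each $k$, we have $r(t)\geq r_k(t_0)$ for all $t\neq t_0$ sufficiently close to $t_0$.
\item For all sufficiently large $k$, we have $r_k(t_0)=r_{\max}$.
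\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $t=t_0+\tau$ with $v(\tau)=N\geq1$. By \eqref{decay}, the tail $\sum_{i\geq k}c_i'\tau^i$ lies in $qp^{kN}\Z_p$. Hence $e_\tau\circ\pi_{k,t_0}$ is the composition of $\ev_t$ with the projection $K\to Q_N$. For large $N$, Proposition \ref{jets} gives
\[
r(t)\geq\rk_{Q_N}(e_\tau\pi_{k,t_0}A)>r_k(t_0)-1.
\]
Since $r(t)$ and $r_k(t_0)$ are integers, (1) follows.

(2) By (1), we have $r_k(t_0)\leq r_{\max}$. Choose $t_1$ with $r(t_1)=r_{\max}$, and let $\varphi_n$ be the reduction of $\ev_{t_1}$ modulo $p^n$. Fix $n$ so large that the normalized rank of $\varphi_nA$ exceeds $r_{\max}-1$.

Suppose that $k\geq n/\delta$. If $g\in\ker\pi_{k,t_0}$, the expansion of $g-1$ at $t_0$ involves only powers $x^i$ with $i\geq k$. By \eqref{decay}, its value at $x=t_1-t_0$ is divisible by $p^n$. Thus $\varphi_n$ factors continuously through the closed subgroup $\pi_{k,t_0}(\cG_\delta)$ of $J_k$. Both parts of \eqref{functor} together give $r_k(t_0)>r_{\max}-1$, which proves (2).
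\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{compare}, every $t_0\in\Z_p$ has a neighborhood on which $r(t)=r_{\max}$, except possibly at $t_0$ itself. Finitely many of these neighborhoods cover $\Z_p$.

For the second assertion, let $\partial_j$ be the boundary matrices over $\F_p[\Gamma]$ of the universal cover of $X$, and let $n_j$ be the number of $j$-cells of $X$. Then
\begin{equation}\label{betti}
\beta_j(X,\rho_t)=n_j-\rk_{\rho_t}(\partial_j)-\rk_{\rho_t}(\partial_{j+1}).
\end{equation}
Apply the first assertion to $\rho(\partial_j)$ and $\rho(\partial_{j+1})$.
\end{proof}

\section{Families through the trivial representation (Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T4})}

We need the following special case of a theorem of Jaikin-Zapirain \cite[Theorem 1.2 and Corollary 1.3]{JZ21}. See also the earlier work of Eizenbud and Lichtman \cite{EL}.

\begin{theorem}\label{JZ}
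Let $\Gamma$ be finitely generated, and let $N_1\geq N_2\geq\cdots$ be normal subgroups with trivial intersection and torsion-free nilpotent quotients. Then $\F_p[\Gamma]$ has a universal division ring of fractions $\cD_\Gamma$. For every matrix $A$ over $\F_p[\Gamma]$, the number $\rk_{\cD_\Gamma}(A)$ is the limit of the ranks of $A$ over the Ore division rings of $\F_p[\Gamma/N_k]$.
\end{theorem}

Universality means that $\rk_{\cD_\Gamma}(A)$ is at least the rank of the image of $A$ under any homomorphism from $\F_p[\Gamma]$ to a division ring. Since $\F_p[F]$ is a free ideal ring, we have $\rk_{\cD_F}=\irk$ by Cohn's theorem \cite[Chapter 7]{Co}.

\begin{proof}[Proof of Theorem \ref{T4}]
Let $N_k=\ker(\pi_{k,0}\circ\rho)$. Since $\rho$ is injective, these subgroups have trivial intersection. Since $\rho_0$ is trivial, $\Gamma/N_k$ is a subgroup of
\[
1+xM_d\bigl(\Z_p[x]/(x^k)\bigr).
\]
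The powers of $x$ define a central series of this group with torsion-free quotients. Hence $\Gamma/N_k$ is torsion-free nilpotent.

The map $\F_p[\Gamma/N_k]\to\F_p[[J_k]]$ is injective, because any finite subset of $J_k$ injects into a finite quotient. It therefore extends to an embedding of the Ore division ring of $\F_p[\Gamma/N_k]$ into $D(J_k)$. Extension of division rings preserves ranks. By Lemma \ref{ore}, the rank of $A$ over this Ore division ring is the number $r_k(0)$ attached to $\rho(A)$.

Theorem \ref{JZ} and Proposition \ref{compare}(2) now give
\[
\rk_{\cD_\Gamma}(A)=\lim_{k\to\infty}r_k(0)=r_{\max}.
\]
We conclude by Theorem \ref{T3} and formula \eqref{betti}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $Y_i=\log g_i\in qM_d(\Z_p)$. For $j\geq1$, the entries of $Y_i^j/j!$ have valuation at least
\[
jv(q)-\frac{j-1}{p-1}\geq\max\bigl(v(q),\,j/2\bigr).
\]
Thus $s_i\mapsto\exp(tY_i)$ defines a family $F\to\cG_{1/2}$ whose members are the $\rho_t$. It is injective because $\rho_1$ is, and $\rho_0$ is trivial. Apply Theorem \ref{T4}.
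\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The group $H$ contains a non-abelian free group, generated by the two elementary matrices with entry $q$ in positions $(1,2)$ and $(2,1)$. Hence each non-trivial word vanishes on a proper subvariety of the irreducible variety $\GL_d^\ell$, respectively $\SL_d^\ell$. Such a subvariety meets $H^\ell$ in a null set. So almost every tuple $\mathbf g\in H^\ell$ freely generates a free group.

Fix $A$, and let $B\subseteq H^\ell$ be the set of tuples whose representation gives $A$ a rank different from $\irk(A)$. This set is Borel, since the rank is a supremum of locally constant functions.

For $t\in\Z_p^\times$, the map $g\mapsto g^t$ permutes every finite $p$-group, so it preserves the Haar measure of $H$. With all Haar measures normalized, Fubini's theorem gives
\[
\operatorname{vol}(B)=\int_{H^\ell}\int_{\Z_p^\times}
\mathbf 1_B(g_1^t,\dots,g_\ell^t)\,dt\,d\mathbf g.
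\]
By Theorem \ref{T2}, the inner integral vanishes for almost every $\mathbf g$. Thus $B$ is null. There are only countably many matrices over $\F_p[F]$, and the theorem follows.
\end{proof}

\section{Applications}\label{S6}

\subsection{Right-angled Coxeter groups}

Let $W$ be a right-angled Coxeter group with standard generators $\sigma_1,\dots,\sigma_d$. For an integer $m$, define $\theta_m\colon W\to\GL_d(\Z)$ on a basis $e_1,\dots,e_d$ by
\[
\theta_m(\sigma_i)e_j=
\begin{cases}
-e_i&\text{if }i=j,\\
e_j&\text{if $i\neq j$ and $\sigma_i,\sigma_j$ commute},\\
e_j+me_i&\text{otherwise.}
\end{cases}
\]
This representation is faithful for $m\geq2$, by the theorem of Tits and Vinberg \cite{Vi}.

\begin{corollary}\label{coxeter}
Let $X$ be a finite connected CW-complex whose fundamental group is a subgroup of $[W,W]$. For all but finitely many positive multiples $m$ of $q$,
\[
\beta_j(X,\theta_m)=b_j^{(2)}(X,\F_p)\qquad\text{for every }j.
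\]
If $X$ is a closed manifold fibering over the circle, these numbers vanish.
\end{corollary}

\begin{proof}
The entries of $\theta_m(w)$ are integer polynomials in $m$. Since $\theta_0$ has abelian image, $\theta_0(w)=1$ for $w\in[W,W]$. Substituting $m=qt$ therefore gives an injective family $[W,W]\to\cG_1$ that is trivial at $t=0$. Theorem \ref{T4} proves the first assertion.

If $X$ fibers, its infinite cyclic cover has finite-dimensional homology over $\F_p$. The corresponding homology of $X$ with coefficients in the rational function field $\F_p(z)$ is then zero. By universality, so is $H_*(X,\cD_\Gamma)$.
\end{proof}

Every closed hyperbolic $3$-manifold has a finite cover that fibers over the circle and whose fundamental group embeds in a right-angled Coxeter group \cite{Ag,HW}. Since $[W,W]$ has finite index in $W$, the corollary applies to a further finite cover. Its mod $p$ homology thus grows sublinearly in the $p$-congruence tower of $\theta_m$, for all but finitely many positive multiples $m$ of $q$. These are not the towers defined by the holonomy representation.

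\subsection{Generator growth in pro-$p$ groups}

For a pro-$p$ group $U$, let $d(U)=\dim_{\F_p}H_1(U,\F_p)$ be its minimal number of topological generators.

\begin{corollary}
Let $G$ be a finitely presented pro-$p$ group, and let $\rho\colon G\to\cG_\delta$ be a continuous family. Let $G_{t,n}$ be the kernel of $\rho_t$ modulo $p^n$. Then
\[
t\longmapsto\lim_{n\to\infty}\frac{d(G_{t,n})-1}{[G:G_{t,n}]}
\]
takes its minimal value outside a finite subset of $\Z_p$.
\end{corollary}

\begin{proof}
A finite presentation gives an exact sequence
\[
\F_p[[G]]^b\xrightarrow{\ A\ }\F_p[[G]]^a\longrightarrow\F_p[[G]]\longrightarrow\F_p\longrightarrow0.
\]
For an open normal subgroup $U$, taking $U$-coinvariants gives
\[
d(U)-1=[G:U]\bigl(a-1-\rk_{G/U}(A)\bigr).
\]
Apply Theorem \ref{T3} to $\rho(A)$.
\end{proof}

One may take for $G$ the Galois group of the maximal pro-$p$ extension of a number field unramified outside a finite set $S$, which is finitely presented \cite{Ko}. Then $d(G_{t,n})$ is the $p$-rank of the maximal abelian pro-$p$ extension, unramified outside $S$, of the $n$-th field in the tower. The linear growth rate of this rank is therefore the same for all but finitely many of the $p$-adic Lie extensions in the family.

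\end{document}
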